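\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Binom}{Binomial}
\newcommand{\eps}{\varepsilon}

\title{Sharp Finite-Sample Concentration of the Multinomial\\ in Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the relative entropy between the empirical distribution of $n$
samples from a distribution $P$ on $k$ letters and $P$ itself. We determine
$\sup_{n,P}\E[e^{xnV}]$ to within a factor of $6$, for every $k$ and every
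$0\le x<1$. It lies between $\Pi(x)^{k-1}$ and $6\,\Pi(x)^{k-1}$, where
$\Pi(x)$ is the corresponding supremum for a single Poisson variable. Agrawal
bounded this moment generating function by that of a gamma distribution of
shape $k-1$. We reduce the shape to $\min\{(k-1)\log 2,\kappa k\}$ with
$\kappa\approx0.5802$, which is optimal for $k=2$ and within $\kappa$ of
optimal for every $k$. We also prove both of Agrawal's conjectures on the
binomial. Finally, we show that for $k\ge4$ the tail of $2nV$ is at most $C^k$
times the chi-squared tail in Wilks' theorem, uniformly in $n$ and $P$, and
that no such comparison holds for $k=2$ or $k=3$.
\end{abstract}

\section{Introduction}

A likelihood-ratio test of a discrete distribution, or a confidence region
obtained by inverting one, is valid at a given sample size only if the upper
tail of the following quantity is under control.

\begin{defn}
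For a multinomial vector $X=(X_1,\dots,X_k)$ with $n$ samples and
probabilities $P=(p_1,\dots,p_k)$, let
\[
  V_{n,k,P}=\D(X/n\,\|\,P)=\sum_{i=1}^k\frac{X_i}{n}\log\frac{X_i}{np_i},
  \qquad
  F_k(x)=\sup_{n,P}\E\bigl[\exp(xnV_{n,k,P})\bigr]\quad(0\le x<1).
\]
Logarithms are natural, and $\D(q\|p)$ for $q,p\in[0,1]$ means
$\D((q,1-q)\|(p,1-p))$.
\end{defn}

For fixed $P$ of full support, Wilks' theorem \cite{Wilks} says that
$2nV_{n,k,P}$ converges in law to $\chi^2_{k-1}$. The limiting moment
generating function of $nV_{n,k,P}$ is $(1-x)^{-(k-1)/2}$. At finite $n$, the
method of types \cite{Csiszar} and its refinement by Mardia et al.\
\cite{Mardia} bound $\Pr[V_{n,k,P}\ge\eps]$ by $e^{-n\eps}$ times a factor
that grows with $n$. Agrawal \cite{Agrawal} proved
\begin{equation}\label{eq:old}
  F_k(x)\le(1-x)^{-(k-1)},
\end{equation}
which gives a tail bound of order $(n\eps)^{k-1}e^{-n\eps}$ for fixed $k$. He
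made two conjectures aimed at the gap between the exponents $k-1$ and
$(k-1)/2$. Guo and Richardson \cite{GR} replaced the right side of
\eqref{eq:old} by a polynomial depending on $n$, but this polynomial increases
to $(1-x)^{-(k-1)}$ as $n\to\infty$. To our knowledge \eqref{eq:old} has
remained the best bound on $F_k$, and both conjectures have remained open.

We obtain bounds of the correct order for both the tail and the moment
generating function. For the tail, the correct order is the chi-squared one,
$(n\eps)^{(k-3)/2}e^{-n\eps}$, as soon as there are four letters.

\begin{thm}\label{thm:tail}
There is a universal constant $C$ such that for all $k\ge4$, $n$, $P$ and
$\eps\ge0$,
\[
  \Pr[V_{n,k,P}\ge\eps]\le C^k\Pr[\chi^2_{k-1}\ge2n\eps].
\]
The factor $C^k$ cannot be replaced by $e^{o(k)}$. For $k=2$ and $k=3$, no
finite factor makes the inequality hold for all $n$, $P$ and $\eps$.
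\end{thm}

Our main result concerns $F_k$. It shows that the cost of each additional
letter is governed by a Poisson variable, and not by a Gaussian one.

\begin{defn}
Let $N_\lambda$ be Poisson with mean $\lambda>0$ and let
$\phi_\lambda(u)=u\log(u/\lambda)-u+\lambda$. Put
\[
  \Pi(x,\lambda)=\E\bigl[e^{x\phi_\lambda(N_\lambda)}\bigr],\qquad
  \Pi(x)=\sup_{\lambda>0}\Pi(x,\lambda),\qquad
  \kappa=\sup_{\lambda>0}\E[\phi_\lambda(N_\lambda)]\approx0.5802.
\]
\end{defn}

\begin{thm}\label{thm:main}
For all $k\ge2$ and $0\le x<1$,
\[
  \Pi(x)^{k-1}\le F_k(x)\le\min\{\Pi(x),6\}\cdot\Pi(x)^{k-1}.
\]
\end{thm}

The function $\Pi(x)$ lies between $(1-x)^{-1/2}$ and $1+1.21(1-x)^{-1/2}$
(Lemma~\ref{lem:Pi}), so $F_k$ blows up at $x=1$ with the exponent predicted
by Wilks' theorem. The next result identifies the best bound of the
form \eqref{eq:old}, up to an additive constant in the exponent.

\begin{thm}\label{thm:gamma}
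Let $\alpha_k$ be the least $\alpha$ such that $F_k(x)\le(1-x)^{-\alpha}$ for
all $0\le x<1$. Then $\alpha_2=\log2$, and for all $k\ge2$,
\[
  \kappa(k-1)\le\alpha_k\le\min\{\kappa k,\ (k-1)\log2\}.
\]
\end{thm}

Lastly, we prove Conjectures 4.2 and 4.1 of \cite{Agrawal} (numbered as in the
arXiv version). Let $\D_>(q\|p)$ equal $\D(q\|p)$ if $q>p$, and $0$ otherwise.

\begin{thm}\label{thm:conj}
If $B\sim\Binom(n,p)$ and $0\le x<1$, then
\[
  \E\bigl[\exp\bigl(xn\D_>(B/n\,\|\,p)\bigr)\bigr]\le\frac1{\sqrt{1-x}}.
\]
Consequently $F_k(x)\le\bigl(2/\sqrt{1-x}-1\bigr)^{k-1}$ for all $k\ge2$.
\end{thm}

Section~\ref{sec:mgf} proves the three moment generating function bounds. We
compare the multinomial with independent Poisson variables in
Section~\ref{sec:poisson}, treat the binomial in Section~\ref{sec:binomial},
and find the gamma shape in Section~\ref{sec:gamma}. Section~\ref{sec:tail}
proves Theorem~\ref{thm:tail}. Section~\ref{sec:discussion} compares the
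results with earlier ones and says what remains open.

\section{Proof of the Moment Generating Function Bounds}\label{sec:mgf}

Throughout, $W=nV_{n,k,P}$ (with $W=0$ if $n=0$), $y=1-x$, and $0^0=1$. All
the upper bounds are trivial at $x=0$, so we assume $0<x<1$. We have
$W=\sum_i\phi_{np_i}(X_i)$, and
\begin{equation}\label{eq:M}
  M_n(x,P):=\E[e^{xW}]
  =\sum_{X}\binom{n}{X_1,\dots,X_k}\prod_i p_i^{yX_i}(X_i/n)^{xX_i}.
\end{equation}
Let $a_j=j^je^{-j}/j!$, so that $\Pr[N_\lambda=j]=a_je^{-\phi_\lambda(j)}$.
Stirling's formula gives $e^{-1/(12j)}\le a_j\sqrt{2\pi j}\le1$ for $j\ge1$.

We use the chain rule as in \cite{Mardia,Agrawal}. If the letters in a set $A$
are merged into one, then $W=W'+W''$. Here $W'$ is the statistic of the merged
counts and, given these counts, $W''$ is the statistic of $\sum_{i\in A}X_i$
samples from $P$ conditioned on $A$. Taking $|A|=2$ repeatedly gives Agrawal's
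reduction \cite[Proposition 2.2]{Agrawal}:
\begin{equation}\label{eq:chain}
  F_k(x)\le F_2(x)^{k-1}.
\end{equation}

\subsection{Reducing the Multinomial to the Poisson}\label{sec:poisson}

\begin{lem}\label{lem:Pi}
We have $\max\{y^{-1/2},e^{\kappa x}\}\le\Pi(x)\le1+\frac{1+\sqrt2}{2}\,y^{-1/2}$.
\end{lem}

\begin{proof}
As $\lambda\to\infty$, $\phi_\lambda(N_\lambda)$ converges in law to
$\chi^2_1/2$. The lower bounds thus follow from Fatou's lemma and Jensen's
inequality. For the upper bound, write
\[
  \Pi(x,\lambda)=\sum_ja_je^{-y\phi_\lambda(j)}
  =\int_0^\infty ye^{-yt}\sum_{j:\,\phi_\lambda(j)\le t}a_j\,dt.
\]
Let $\{\phi_\lambda\le t\}=[u_-,u_+]$. The least integer in this interval has
$a_j\le1$, and each other one has $a_j\le\int_{j-1}^j(2\pi u)^{-1/2}du$. So
the inner sum is at most $1+\sqrt{2/\pi}\,(\sqrt{u_+}-\sqrt{u_-})$. The
inequality $z\log z\ge z-1$, with $z=\sqrt{u/\lambda}$, shows that
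$\phi_\lambda(u)\ge(\sqrt u-\sqrt\lambda)^2$ for all $u$ and (after
integration) that $\phi_\lambda(u)\ge2(\sqrt u-\sqrt\lambda)^2$ for
$u\ge\lambda$. Hence $\sqrt{u_+}-\sqrt{u_-}\le(1+2^{-1/2})\sqrt t$, and it
remains to integrate in $t$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $F_k(x)\ge\Pi(x)^{k-1}$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_k$ be independent copies of $N_\lambda$, with sum $N$. Given
$N$, they are multinomial with uniform probabilities. Their statistic $W$
satisfies
\begin{equation}\label{eq:poissonize}
  \sum_i\phi_\lambda(X_i)=\phi_{k\lambda}(N)+W.
\end{equation}
Therefore $\Pi(x,\lambda)^k\le\Pi(x,k\lambda)F_k(x)\le\Pi(x)F_k(x)$. Take the
supremum over $\lambda$.
\end{proof}

For the upper bound we must pass from a Poisson number of samples to a fixed
number. The idea is to write the factors $X_i^{xX_i}$ in \eqref{eq:M} as
moments, so that the multinomial theorem collapses the sum. It is classical
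that $s^s$ is the Laplace transform of a $1$-stable (Landau) law. We need a
version with a gamma factor split off.

\begin{lem}\label{lem:R}
There is a random variable $R>0$ with
$\E[R^s]=\sqrt\pi\,s^s/\Gamma(s+\frac12)$ for all $s\ge0$.
\end{lem}

\begin{proof}
Let $f(s)$ be the logarithm of the right side. Then $f(0)=0$, and the integral
formula for the trigamma function $\Psi'$ gives
\[
  f''(s)=\frac1s-\Psi'(s+\tfrac12)=\int_0^\infty e^{-st}\omega(t)\,dt,\qquad
  \omega(t)=1-\frac{t}{2\sinh(t/2)}\in[0,1].
\]
So $f(s)=cs+\int_0^\infty(e^{-st}-1+st\mathbf 1_{t\le1})\,\omega(t)t^{-2}dt$
for a constant $c$. By the L\'evy--Khintchine formula
\cite[Theorems 8.1 and 25.17]{Sato}, $f(s)=\log\E[e^{-sL}]$ for an infinitely
divisible $L$ with L\'evy measure $\omega(t)t^{-2}dt$ on $(0,\infty)$. Take
$R=e^{-L}$.
\end{proof}

\begin{prop}\label{prop:poisson}
For all $n\ge1$ and $P$, with the convention $\Pi(x,0)=1$,
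\begin{gather}
  M_n(x,P)\le\prod_{i=1}^k\Pi(x,np_i)\le\Pi(x)^k,\label{eq:P1}\\
  M_n(x,P)\cdot e^{-1/(12n)}
  \Bigl[\Bigl(y+\frac{k+4}{2n}\Bigr)^{-1/2}-(2\pi n)^{-1/2}\Bigr]\le\Pi(x)^k.
  \label{eq:P2}
\end{gather}
\end{prop}

\begin{proof}
Take independent variables $R_1,\dots,R_k,G_1,\dots,G_k$, with $R_i$ as in
Lemma~\ref{lem:R} and $G_i$ gamma of shape $\frac12$ and rate $1$. Then
$\E[(R_iG_i)^s]=s^s$. Put
\[
  \Lambda_i=(np_i)^y\Bigl(\frac{R_iG_i}{ex}\Bigr)^x,\qquad
  \Lambda=\sum_i\Lambda_i,\qquad\text{so that}\quad
  \E[\Lambda_i^j]=(np_i)^{yj}(j/e)^{xj}.
\]
Expanding the exponential gives $\Pi(x,np_i)=e^{-ynp_i}\E[e^{\Lambda_i}]$. The
multinomial theorem and \eqref{eq:M} give $\E[\Lambda^n]=n^ne^{-xn}M_n(x,P)$.
Since $(\Lambda/n)^n\le e^{\Lambda-n}$, we get
\[
  M_n(x,P)\le e^{-yn}\E[e^\Lambda]=\prod_i\Pi(x,np_i),
\]
which is \eqref{eq:P1}.

To prove \eqref{eq:P2}, let $w_j=e^{-yn}\E[\Lambda^j]/j!$. Then
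$\sum_jw_j\le\Pi(x)^k$ and $w_n=a_nM_n(x,P)$. We show that the $w_j$ cannot
fall off quickly on both sides of $j=n$. The sum $G=\sum_iG_i$ is gamma of
shape $k/2$ and is independent of the ratios $G_i/G$. Thus $\Lambda=G^xY$ with
$Y$ independent of $G$, and $w_j$ is a constant multiple of $\beta(j)\E[Y^j]$,
where $\beta(u)=\Gamma(xu+k/2)/\Gamma(u+1)$. The sequence $\E[Y^j]$ is
log-convex. Since $\Psi'(u+1)\le1/u\le\Psi'(u)$ for $u>0$,
\[
  (\log\beta)''(u)\ge\frac{x^2}{xu+k/2}-\frac1u\ge-\frac yu-\frac k{2u^2}.
\]
It follows that $w_j\,j^{yj-k/2}$ is log-convex for $j\ge1$. For an integer
$d$ with $|d|<n$ and $v=d/n$, we obtain
\[
  \frac{w_{n+d}+w_{n-d}}{2w_n}\ge\frac{\sqrt{w_{n+d}w_{n-d}}}{w_n}
  \ge(1-v^2)^{k/4}\bigl[(1+v)^{1+v}(1-v)^{1-v}\bigr]^{-yn/2}
  \ge(1-v^2)^\nu,
\]
where $\nu=yn/2+k/4$. The last step holds because the logarithm of the bracket
is $\sum_{l\ge1}v^{2l}/(l(2l-1))\le-\log(1-v^2)$. Summing over $d$ and using
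$\Gamma(z+\frac12)\le\sqrt z\,\Gamma(z)$,
\[
  \frac{\Pi(x)^k}{a_nM_n(x,P)}\ge n\int_{-1}^1(1-v^2)^\nu dv-1
  =\frac{n\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(\nu+\frac32)}-1
  \ge n\sqrt{\frac\pi{\nu+1}}-1.
\]
The lower bound on $a_n$ now gives \eqref{eq:P2}.
\end{proof}

Inequality \eqref{eq:P2} saves a factor of order $\sqrt y$ when $n$ is at
least of order $k/y$. For smaller $n$ we use the bound of Krichevsky and
Trofimov \cite{KT} from universal coding, and we include a proof.

\begin{lem}\label{lem:KT}
With $r=k-1\ge1$, we have $M_n(x,P)\le\bigl(e(1+2n/r)\bigr)^{r/2}$.
\end{lem}

\begin{proof}
Write $(z)_j$ for the rising factorial. The function $f$ in the proof of
Lemma~\ref{lem:R} is convex with $f(0)=0$, hence superadditive. So
$\prod_iX_i^{X_i}/(\frac12)_{X_i}\le n^n/(\frac12)_n$. Since $W\ge0$,
\[
  M_n(x,P)\le\E[e^W]\le\frac{n!}{(\frac12)_n}\sum_X\prod_i\frac{(\frac12)_{X_i}}{X_i!}
  =\frac{(k/2)_n}{(\frac12)_n}=\prod_{j=0}^{n-1}\Bigl(1+\frac r{2j+1}\Bigr).
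\]
By convexity, the logarithm of the product is at most
$\int_0^n\log(1+\frac r{2u})\,du=n\log(1+\frac r{2n})+\frac r2\log(1+\frac{2n}r)$,
and the first term is at most $r/2$.
\end{proof}

\subsection{Bounding the Binomial}\label{sec:binomial}

We prove Theorem~\ref{thm:conj} by writing the moment generating function as
an integral over exponential tilts of the binomial. The first lemma bounds the
contribution of each tilt using only its variance, and the second estimates
the resulting integral.

\begin{lem}\label{lem:cantelli}
If $Z$ has mean $0$ and variance $\sigma^2>0$, and $a\ge0$, then
$\E[Z_+e^{-aZ}]\le\dfrac{\sigma}{2(1+a\sigma)}$.
\end{lem}

\begin{proof}
By scaling, assume $\sigma=1$. Choose $u\in(0,1]$ with
$a=\frac{1-u^2}{u(1+u^2)}$. On $z>0$, the function $g(z)=ze^{-az}/(z+1/u)^2$
has logarithmic derivative $\frac{1-uz}{z(1+uz)}-a$, which changes sign only
at $z=u$, from positive to negative. So $z_+e^{-az}\le g(u)(z+1/u)^2$ for all
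real $z$, and
\[
  \E[Z_+e^{-aZ}]\le g(u)(1+u^{-2})
  =\frac{(1+a)u\,e^{-(1+a)u}}{1+a}\cdot\frac{e^u}{1+u^2}
  \le\frac{e^{-1}}{1+a}\cdot\frac e2,
\]
because $e^u/(1+u^2)$ is increasing.
\end{proof}

\begin{lem}\label{lem:integral}
Let $S>0$, $b(s)=(S-s)\log\frac S{S-s}$ and $\delta(s)=\int_0^sb$. Then for
$0\le\epsilon\le1$,
\[
  \int_0^S\frac{e^{-\delta(s)}}{1+\epsilon b(s)}\,ds\le\frac2{1+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $Q(b)=1-\frac56b+\frac38b^2$. For $b\ge0$ we have $Q(b)\ge\frac{29}{54}$
and $(1+b)Q(b)-1=\frac b{24}(4-11b+9b^2)\ge0$. By monotonicity in $\epsilon$,
\[
  \frac{1+\epsilon}{2(1+\epsilon b)}\le\max\Bigl\{\frac12,\frac1{1+b}\Bigr\}\le Q(b).
\]
It therefore suffices to show that $\int_0^SQ(b)e^{-\delta}ds\le1$.

Put $z=1-s/S=e^{-L}$ and $\rho=2\sqrt\delta$. Then $b=SzL$ and
$\rho^2=S^2(1-z^2-2z^2L)$, so $\rho$ increases from $0$ to $S$. With
$c=\frac38$, we claim that
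\begin{equation}\label{eq:crossing}
  \int_0^S(\rho-s-cb)\,b\,e^{-\delta}ds\ge0.
\end{equation}
Indeed,
\begin{align*}
  \frac{\rho^2-(s+cb)^2}{S^2z^2}
  &=2(e^L-1-L)-2cL(e^L-1)-c^2L^2\\
  &=\frac7{64}L^2-\sum_{l\ge3}\frac{2(cl-1)}{l!}L^l.
\end{align*}
As $cl>1$ for $l\ge3$, the function $\rho-s-cb$ changes sign once, from
positive to negative. Also, since $b\,ds=\frac12\rho\,d\rho$,
\[
  \int_0^S(\rho-s-cb)\,b\,ds
  =S^3\Bigl(\frac16-\frac5{36}-\frac38\cdot\frac2{27}\Bigr)=0.
\]
Since $e^{-\delta}$ is decreasing, \eqref{eq:crossing} follows.

Integration by parts gives
$\int(\rho-s)be^{-\delta}ds=\int e^{-\delta}\,d(\rho-s)$. So
\eqref{eq:crossing} says that
$\int_0^S(1+\frac38b^2)e^{-\delta}ds\le\int_0^Se^{-\rho^2/4}d\rho$. Hence,
substituting $\rho=2v$ and discarding the range where the integrand is negative,
\begin{align*}
  \int_0^SQ(b)e^{-\delta}ds
  &\le\int_0^S\Bigl(1-\frac5{12}\rho\Bigr)e^{-\rho^2/4}d\rho
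  \le\int_0^{6/5}\Bigl(2-\frac53v\Bigr)\Bigl(1-v^2+\frac{v^4}2\Bigr)dv\\
  &=\frac65-\frac{(6/5)^3}6+\frac{(6/5)^5}{30}=0.994944<1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
We may assume $0<p<1$. Let $W_+=n\D_>(B/n\|p)$. For $\theta\ge0$ put
\[
  q=\frac{pe^\theta}{1-p+pe^\theta},\qquad\sigma^2=nq(1-q),\qquad
  \Delta=n\D(q\|p),\qquad Z=B-nq.
\]
The log-likelihood ratio of $\Binom(n,q)$ to $\Binom(n,p)$ is
$\ell_\theta=\Delta+\theta Z$. We have $\ell_0=0$,
$\partial_\theta\ell_\theta=Z$ and $\sup_{\theta\ge0}\ell_\theta=W_+$. Since
$Z$ decreases in $\theta$, it follows that
$e^{xW_+}-1=x\int_0^\infty Z_+e^{x\ell_\theta}d\theta$. Writing $\E_q$ for
expectation under $B\sim\Binom(n,q)$ and using Lemma~\ref{lem:cantelli},
\begin{equation}\label{eq:tilt}
  \E[e^{xW_+}]-1=x\int_0^\infty e^{-y\Delta}\E_q[Z_+e^{-y\theta Z}]\,d\theta
  \le\frac x2\int_0^\infty\frac{e^{-y\Delta}\,\sigma}{1+y\theta\sigma}\,d\theta.
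\end{equation}

Write $p=\cos^2\alpha$ and $q=\cos^2\beta$ with $0<\beta\le\alpha<\pi/2$. Then
$\theta=\int_\beta^\alpha4\,d\tau/\sin2\tau$ and
$\sigma=\frac12\sqrt n\sin2\beta$. Let $S=2\sqrt{ny}\,\alpha$ and
$s=2\sqrt{ny}\,(\alpha-\beta)$, so that $ds=\sqrt y\,\sigma\,d\theta$. Since
$d\Delta=\theta\sigma^2d\theta$ and $(\sin u)/u$ decreases on $(0,\pi)$,
\[
  \frac{d(y\Delta)}{ds}=\sqrt y\,\theta\sigma
  =2\sqrt{ny}\int_\beta^\alpha\frac{\sin2\beta}{\sin2\tau}\,d\tau
  \ge2\sqrt{ny}\,\beta\log\frac\alpha\beta=b(s).
\]
Thus $y\Delta\ge\delta(s)$ and $y\theta\sigma\ge\sqrt y\,b(s)$. By
Lemma~\ref{lem:integral} with $\epsilon=\sqrt y$, the right side of
\eqref{eq:tilt} is at most $x/(\sqrt y\,(1+\sqrt y))=y^{-1/2}-1$. This proves
the first claim.

The second follows as in \cite{Agrawal}. For $k=2$ we have
$e^{xW}=e^{xW_+}+e^{xW_-}-1$, where $W_-=n\D_>(1-B/n\,\|\,1-p)$. So
$F_2(x)\le2y^{-1/2}-1$, and \eqref{eq:chain} applies.
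\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower} and \eqref{eq:P1}, it remains to show that
$M_n(x,P)\le6\,\Pi(x)^{k-1}$ when $\Pi(x)>6$. If $k\le3$, then
Theorem~\ref{thm:conj} and Lemma~\ref{lem:Pi} give
$F_k(x)\le(2y^{-1/2})^{k-1}\le4\,\Pi(x)^{k-1}$. So let $k\ge4$ and $r=k-1$. By
Lemma~\ref{lem:Pi}, $\Pi(x)>6$ forces $\sqrt y<0.242$, hence $y<1/17$ and
$\sqrt y\,\Pi(x)<1.45$.

If $e(1+2n/r)\le1/y$, then Lemma~\ref{lem:KT} gives
$M_n(x,P)\le y^{-r/2}\le\Pi(x)^{r}$. Otherwise
\[
  \frac r{2n}<\frac{ey}{1-ey}<3.24\,y.
\]
In this case $n\ge8$, and $(k+4)/r\le8/3$ gives $y+\frac{k+4}{2n}\le9.64\,y$.
The factor multiplying $M_n(x,P)$ in \eqref{eq:P2} is then at least
\[
  e^{-1/96}\bigl[9.64^{-1/2}-(17\cdot16\pi)^{-1/2}\bigr]y^{-1/2}
  >\tfrac14y^{-1/2}.
\]
Therefore $M_n(x,P)\le4\sqrt y\,\Pi(x)^k\le6\,\Pi(x)^{k-1}$.
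\end{proof}

\subsection{The Optimal Gamma Shape}\label{sec:gamma}

For Theorem~\ref{thm:gamma} we differentiate in $x$ at the worst $P$. The
optimality of $P$ forces the exponentially tilted counts, once rescaled, to
have Laplace transforms no larger than those of binomials with a real number
$m=yn$ of trials. Accordingly, for real $m>0$ and $0<p\le1$, define
\[
  \psi(m,p)=\int_0^\infty\bigl[(1-p+pe^{-s})^m-e^{-smp}\bigr]\frac{ds}{s^2}.
\]
Comparing second derivatives in $u$ shows that
\[
  \phi_\lambda(u)=\int_0^\infty
  \bigl[e^{-su}-e^{-s\lambda}+s(u-\lambda)e^{-s\lambda}\bigr]\frac{ds}{s^2},
\]
with a non-negative integrand. So any random variable $\xi\ge0$ with mean
$\lambda$ satisfies
\begin{equation}\label{eq:laplace}
  \E[\phi_\lambda(\xi)]=\int_0^\infty\bigl(\E[e^{-s\xi}]-e^{-s\lambda}\bigr)\frac{ds}{s^2}.
\end{equation}
In particular, $\psi(m,p)=\E[\phi_{mp}(\Binom(m,p))]$ for integer $m$. Also
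$(1-p+pe^{-s})^m\le\E[e^{-sN_{mp}}]$, and so
\begin{equation}\label{eq:psikappa}
  \psi(m,p)\le\kappa\qquad\text{for all real }m>0.
\end{equation}

\begin{lem}\label{lem:log2}
For real $m\ge2$ and $0<p<1$, we have $\psi(m,p)+\psi(m,1-p)\le\log2$.
\end{lem}

\begin{proof}
Let $\eta(v)=1/v+1/\log(1-v)$ for $0<v<1$ and $\eta(v)=1/v$ for $v\ge1$. This
function is bounded and continuous. It is increasing on $(0,1)$, since in the
variable $s=-\log(1-v)$ its derivative is $s^{-2}-(2\sinh(s/2))^{-2}>0$. Let
$U_m$ have density $m(1-u)^{m-1}$ on $(0,1)$, and put
$h_m(c)=\E[\eta(U_m/c)]$ for $c>0$. We first show that
\begin{equation}\label{eq:beta}
  \psi(m,p)=h_m(p)-p\,h_m(1)\qquad(0<p\le1).
\end{equation}
Integration by parts gives
\[
  \frac{\psi(m,p)}{mp}=\lim_{\epsilon\downarrow0}\int_\epsilon^\infty
  \bigl[e^{-smp}-e^{-s}(1-p+pe^{-s})^{m-1}\bigr]\frac{ds}s.
\]
The first term contributes $-\log(\epsilon mp)-\gamma+o(1)$, where $\gamma$ is
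Euler's constant. With $u=p(1-e^{-s})$, the second contributes
\[
  \int_{p(1-e^{-\epsilon})}^1\Bigl(\frac{\eta(u/p)}p-\frac1u\Bigr)(1-u)^{m-1}du
  =\frac{h_m(p)}{mp}+\log(\epsilon p)+c_m+o(1),
\]
where $c_m$ depends only on $m$. So $\psi(m,p)-h_m(p)$ is $p$ times a function
of $m$, and $\psi(m,1)=0$ gives \eqref{eq:beta}.

By \eqref{eq:beta}, the quantity to be bounded is $h_m(p)+h_m(1-p)-h_m(1)$.
For $m>2$, $U_m$ has the law of $AU_2$ with $A\sim\mathrm{Beta}(3,m-2)$
independent of $U_2$. So $h_m(c)=\E[h(c/A)]$ with $h=h_2$, and it suffices to
prove
\begin{equation}\label{eq:h}
  h(c_1)+h(c_2)-h(c_1+c_2)\le\log2\qquad(c_1,c_2>0,\ c_1+c_2\ge1).
\end{equation}
From $h(c)=2c\int_0^{1/c}\eta(v)(1-cv)\,dv$ we see that $h$ is $C^2$, with
$h''(c)=2c^{-2}\eta(1/c)-4\int_0^{1/c}v\eta(v)\,dv$. As $\eta$ increases on
$(0,1)$, $h$ is convex on $[1,\infty)$. On $(0,1]$, \eqref{eq:beta} says that
$h(c)$ differs by a multiple of $c$ from
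\[
  \psi(2,c)=-2c\log c-2c(1-c)\log2.
\]
Adding a multiple of $c$ to $h$ does not affect \eqref{eq:h}, so we may assume
$h'(1)=0$. Then $h$ is non-decreasing on $[1,\infty)$. On $(0,1]$ the
derivative $h'(c)=-2\log c+4(c-1)\log2$ is strictly convex and vanishes at
$\frac12$ and $1$, so $h\le h(\frac12)$ there.

If $c_1>1$, lowering $c_1$ to $1$ does not decrease the left side of
\eqref{eq:h}, by convexity. The same holds for $c_2$. For $c_1,c_2\le1$ the
left side is at most $2h(\frac12)-h(1)=2\psi(2,\frac12)=\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Proposition~\ref{prop:lower} and Lemma~\ref{lem:Pi} give
$F_k(x)\ge e^{\kappa(k-1)x}$. Letting $x\to0$ shows $\alpha_k\ge\kappa(k-1)$.
Likewise $\alpha_2\ge\log2$, because $W=\log2$ when $n=1$ and
$P=(\frac12,\frac12)$.

For the upper bounds, fix $n$ and $k$ and let $\Phi(x)=\max_P\log M_n(x,P)$.
By \eqref{eq:M} the maximum is attained and $\Phi$ is continuous on $[0,1)$.
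It is convex with $\Phi(0)=0$, so $\Phi(x)=\int_0^x\Phi'$. In view of
\eqref{eq:chain}, it suffices to show that wherever $\Phi$ is differentiable,
$y\Phi'(x)\le\kappa k$, and also $y\Phi'(x)\le\log2$ if $k=2$.

Fix such an $x$ and a maximizer $P$, and discard the letters of probability
zero. If only one letter is left, then $\Phi'(x)=0$. Let $\widetilde\E$ denote
expectation under the law of $X$ reweighted by $e^{xW}/M_n(x,P)$, and put
$m=yn$ and $\xi_i=yX_i$. Since $\log M_n(\cdot,P)$ touches $\Phi$ from below
at $x$,
\[
  y\Phi'(x)=y\,\widetilde\E[W]=\sum_i\widetilde\E[\phi_{mp_i}(\xi_i)].
\]
For real $s$, let $P^s$ be obtained from $P$ by multiplying $p_i$ by $e^{-s}$
and renormalizing. By \eqref{eq:M} and the maximality of $P$,
\begin{equation}\label{eq:max}
  \frac{\widetilde\E[e^{-s\xi_i}]}{(1-p_i+p_ie^{-s})^m}
  =\frac{M_n(x,P^s)}{M_n(x,P)}\le1.
\end{equation}
Equality holds at $s=0$, so under $\widetilde\E$ the variable $\xi_i$ has mean
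$mp_i$ and variance at most $mp_i(1-p_i)$. Now \eqref{eq:laplace} and
\eqref{eq:max} give
\[
  y\Phi'(x)\le\sum_i\psi(m,p_i).
\]
This is at most $\kappa k$ by \eqref{eq:psikappa}. If $k=2$ and $m\ge2$, it is
at most $\log2$ by Lemma~\ref{lem:log2}.

There remains the case $k=2$, $m<2$. The series
$\D(\frac{1+u}2\|\frac12)=\sum_{l\ge1}u^{2l}/(2l(2l-1))$ lies between $u^2/2$
and $u^2\log2$ (see \cite{Topsoe}). Let $q=X_1/n$ and $u=2p_1-1$. Then
$\widetilde\E[q]=p_1$ and $\widetilde\E[(2q-1)^2]\le u^2+(1-u^2)/m$. Therefore
\[
  y\Phi'(x)=m\Bigl(\widetilde\E\bigl[\D(q\|\tfrac12)\bigr]-\D(p_1\|\tfrac12)\Bigr)
  \le\log2+u^2\Bigl((m-1)\log2-\frac m2\Bigr)\le\log2.\qedhere
\]
\end{proof}

\begin{rmrk}
Letting $m\to\infty$ in \eqref{eq:beta} with $mp=\lambda$ gives
$\E[\phi_\lambda(N_\lambda)]=\E[\eta(\mathcal E/\lambda)]$, with $\mathcal E$
standard exponential. This is unimodal in $\lambda$, because $\eta$ is
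unimodal and $\log\mathcal E$ has a log-concave density \cite{Ibragimov}.
Summing the Poisson series numerically locates the maximum
$\kappa\approx0.5802$ near $\lambda=1.34$. The proofs use only
$\kappa\ge\E[N_1\log N_1]>0.57$.
\end{rmrk}

\section{Tail Bounds}\label{sec:tail}

For fixed $k$, a Chernoff bound from Theorem~\ref{thm:main} gives
$\Pr[W\ge t]=O(t^{(k-1)/2}e^{-t})$. To prove Theorem~\ref{thm:tail} we must
save a further factor of $t$. We do this for four letters by a direct count,
and then apply Theorem~\ref{thm:main} to the other letters. In this section
$\lesssim$, $\asymp$ and $O(\cdot)$ hide universal constants.

For an integer $N\ge0$ and $0<p<1$, let $T_{N,p}(u)=N\D(u/N\|p)$ and
$a_{N,j}=a_ja_{N-j}/a_N$. Then
\[
  \Pr[\Binom(N,p)=j]=a_{N,j}e^{-T_{N,p}(j)},\qquad
  a_{N,j}\lesssim(1+\min\{j,N-j\})^{-1/2}.
\]
Let $\nu_{N,p}$ be the measure that puts mass $a_{N,j}$ at $T_{N,p}(j)$ for
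each $0\le j\le N$. We split it into pieces of a standard form.

\begin{defn}
A \emph{run with anchor $c$} is a map $\tau$ from a set of non-negative
integers to $[0,\infty)$ whose values at distinct indices differ by at least
$1$, and for which $\rho(i)=|\tau(i)-c|$ has the following properties:
$\rho(i)\le10\tau(i)$; $\rho(0)=0$ if $0$ is an index; and $\rho(i)/\sqrt i$
is non-decreasing for $i\ge1$. The \emph{measure} of the run puts mass
$(1+i)^{-1/2}$ at $\tau(i)$.
\end{defn}

\begin{lem}\label{lem:runs}
After some of its atoms are moved by less than $1$, $\nu_{N,p}$ is at most a
universal constant times the sum of the measures of five runs with anchors in
$\{0,-N\log p,-N\log(1-p)\}$. In particular,
\begin{equation}\label{eq:interval}
  \nu_{N,p}(I)\lesssim\sqrt{1+|I|}\qquad\text{for every interval }I.
\end{equation}
\end{lem}

\begin{proof}
The case $N=0$ is trivial. Otherwise write $T=T_{N,p}$,
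$\theta(u)=T'(u)=\log\frac{u(1-p)}{(N-u)p}$ and $\sigma^2=Np(1-p)$.

On the interval where $|\theta|\le2$ we have $u(N-u)/N\asymp\sigma^2$, so
$T''\asymp\sigma^{-2}$, $|T'|\asymp\sqrt T/\sigma$ and $T\lesssim\sigma^2$.
This interval therefore contains $O(1+\sigma/\sqrt{1+i})$ integers $j$ with
$\lfloor T(j)\rfloor=i$, and none unless $i\lesssim\sigma^2$. Each has
$a_{N,j}\lesssim(1+\sigma^2)^{-1/2}$, so their total mass is
$O((1+i)^{-1/2})$. After rounding down, these atoms are covered by the run
$\tau(i)=i$ with anchor $0$.

Next consider the $j\le N/2$ with $|\theta(j)|>2$, and take $\tau(j)=T(j)$. On
each of the sets $\{\theta>2\}$ and $\{\theta<-2\}$, consecutive values differ
by at least $2$. The first set gives a run with anchor $0$, since $T$ is
convex with $T(Np)=0$ and so $T(j)/j$ increases for $j>Np$.

For the second set take the anchor $T(0)=-N\log(1-p)$, so that
$\rho(u)=\int_0^u|\theta|$. Let $0<u\le N/2$ with $\theta(u)<-2$. For $v\le u$
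we have $|\theta(v)|\le|\theta(u)|+\log(2u/v)$, whence
\[
  \rho(u)\le u\bigl(|\theta(u)|+1+\log2\bigr)\le2u|\theta(u)|=2u\rho'(u).
\]
So $\rho(u)/\sqrt u$ is non-decreasing. On $[u,3u/2]$ we have
$-\theta\ge|\theta(u)|-\log3\ge\frac25|\theta(u)|$. Hence
$T(u)\ge T(u)-T(3u/2)\ge u|\theta(u)|/5\ge\rho(u)/10$, as required.

The $j>N/2$ give two more runs, by the symmetry $(j,p)\mapsto(N-j,1-p)$.
Finally, an interval $I$ contains at most $1+|I|$ atoms of a run, and their
total mass is $O(\sqrt{1+|I|})$.
\end{proof}

\begin{lem}\label{lem:conv}
Let $\tau,\tau'$ be runs with anchors $c,c'$, and let $t\ge1$ and $s\le t$.
Then
\[
  \sum_{i,i':\,|\tau(i)+\tau'(i')-s|\le2}\frac1{\sqrt{(1+i)(1+i')}}
  \lesssim1+\log_+\frac t{1+|s-c-c'|}.
\]
\end{lem}

\begin{proof}
Each index occurs in at most five of the pairs in the sum. Let
$\delta=\max\{1,\frac12|s-c-c'|-1\}\asymp1+|s-c-c'|$. If $\delta>1$, every
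pair has $\rho(i)\ge\delta$ or $\rho'(i')\ge\delta$, by the triangle
inequality. If $\delta=1$, all but $O(1)$ pairs do. By symmetry it suffices to
treat the pairs with $\rho(i)\ge\delta$.

These have $i\ge1$ and $\delta\le\rho(i)\le10(t+2)\le30t$. Since
$\rho(i)/\sqrt i$ is non-decreasing, the ratio of any two such $i$ is at most
$(30t/\delta)^2$. So they lie in $O(1+\log_+(t/\delta))$ blocks
$[2^l,2^{l+1})$. A block accounts for $O(2^l)$ pairs, in which each $i'$
occurs $O(1)$ times. Its contribution is thus
$O(2^{-l/2}\cdot2^{l/2})=O(1)$.
\end{proof}

\begin{prop}\label{prop:four}
For $k=4$ and all $n$, $P$ and $t\ge0$, we have
$\Pr[W\ge t]\lesssim\sqrt{1+t}\;e^{-t}$.
\end{prop}

\begin{proof}
For fixed $n$ the law of $W$ is weakly continuous in $P$, so we may assume
that all $p_i>0$. By summing over unit intervals, it suffices to show
$\Pr[t\le W<t+1]\lesssim\sqrt t\,e^{-t}$ for $t\ge1$. Let $N=X_1+X_2$,
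$p=p_1+p_2$, $p'=p_1/p$ and $p''=p_3/(1-p)$. By the chain rule,
$W=T_{n,p}(N)+T_{N,p'}(X_1)+T_{n-N,p''}(X_3)$. With $s_N=t-T_{n,p}(N)$, this
gives
\[
  e^t\Pr[t\le W<t+1]\le\sum_{N:\,T_{n,p}(N)<t+1}
  a_{n,N}\,(\nu_{N,p'}*\nu_{n-N,p''})\bigl([s_N,s_N+1)\bigr).
\]
Apply Lemmas~\ref{lem:runs} and~\ref{lem:conv} to the convolution. The sum of
the two anchors is one of nine affine functions $A(N)$ of $N$. The right side
is therefore at most a constant times
\[
  \nu_{n,p}([0,t+1))+\sum_A\sum_{N=0}^na_{n,N}
  \log_+\frac t{1+|T_{n,p}(N)+A(N)-t|}.
\]
The first term is $O(\sqrt t)$ by \eqref{eq:interval}. For each $A$ there are
$\tilde p\in(0,1)$ and a real $z$ with
$T_{n,p}(N)+A(N)-t=T_{n,\tilde p}(N)-z$ for all $N$. The weights $a_{n,N}$ do
not depend on $p$, so by \eqref{eq:interval} the inner sum is
\[
  \int_1^t\nu_{n,\tilde p}\bigl([z-u+1,z+u-1]\bigr)\frac{du}u
  \lesssim\int_1^t\frac{du}{\sqrt u}\lesssim\sqrt t.\qedhere
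\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $k\ge4$ and $t=n\eps$. Merge four letters and write $W=W'+W''$ by the
chain rule. For $s\ge0$ we have $\sqrt{1+s}\,e^{-ys}\le y^{-1/2}$. So by
Proposition~\ref{prop:four}, conditionally on the merged counts,
$\Pr[W''\ge s]\lesssim y^{-1/2}e^{-xs}$, and this is trivially true for $s<0$
as well. Take $s=t-W'$. Using $F_1=1$, Theorem~\ref{thm:main} and
Lemma~\ref{lem:Pi}, we get
\begin{equation}\label{eq:chernoffplus}
  \Pr[W\ge t]\lesssim y^{-1/2}F_{k-3}(x)\,e^{-xt}
  \lesssim(1-x)\,\Pi(x)^{k-1}e^{-xt}.
\end{equation}
Let $a=(k-3)/2$. If $t\ge k$, choose $y=a/t$. Since $\Pi(x)\le3y^{-1/2}$,
\[
  \Pr[W\ge t]\lesssim3^k(et/a)^ae^{-t},\qquad\text{while}\qquad
  \Pr[\chi^2_{k-1}\ge2t]\ge\frac{t^ae^{-t}}{\Gamma(a+1)}\gtrsim(t/a)^ae^{-t}.
\]
If $t<k$, then $\Pr[\chi^2_{k-1}\ge2t]\ge e^{-k}$. This proves the inequality.

Now suppose the inequality holds with a factor $C_k$ in place of $C^k$.
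Integrating it gives $F_k(x)\le C_ky^{-(k-1)/2}$. Hence
$C_k\ge(\sqrt y\,e^{\kappa x})^{k-1}$ by Proposition~\ref{prop:lower} and
Lemma~\ref{lem:Pi}. At $x=0.1$ the base exceeds $1$, because $\kappa>0.57$.

For $k=2$, take $P$ uniform and $t=n\log2$. Then $\Pr[W\ge t]=2e^{-t}$ (as
noted in \cite{Mardia}), whereas $\Pr[\chi^2_1\ge2t]\asymp e^{-t}/\sqrt t$ for
$t\ge1$.

For $k=3$, fix $\lambda\ge2$, take $p_3=\lambda/n$ and $p_1=p_2$, and let
$n\to\infty$. By the chain rule, $W$ converges in law to the independent sum
$\phi_\lambda(N_\lambda)+\chi^2_1/2$. For $1\le j\le\lambda$ we have
$\lambda-\phi_\lambda(j)=j\log(e\lambda/j)\ge1$. Conditioning on
$N_\lambda=j$,
\[
  \liminf_{n\to\infty}\Pr[W>\lambda]
  \gtrsim e^{-\lambda}\sum_{1\le j\le\lambda}\frac1{j\sqrt{\log(e\lambda/j)}}
  \gtrsim e^{-\lambda}\sqrt{\log\lambda}.
\]
Since $\Pr[\chi^2_2\ge2\lambda]=e^{-\lambda}$, no finite factor suffices.
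\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Moment generating function bounds}

Theorem~\ref{thm:main} shows that $F_k(x)^{1/k}\to\Pi(x)$ as $k\to\infty$.
Since $\kappa>\frac12$, $\Pi(x)$ is strictly larger than the Gaussian value
$(1-x)^{-1/2}$ for small $x>0$. The gap between \eqref{eq:old} and Wilks'
theorem can therefore be closed in the order of the singularity at $x=1$, but a
factor exponential in $k$ must remain. For a specific $P$, the first
inequality in \eqref{eq:P1} is often better than the uniform bounds, since it
charges little for letters with very small $np_i$.

Our uniform bounds are designed for the supremum over $n$. The polynomial of
Guo and Richardson \cite{GR} is exact at $x=1$, so for a fixed $n$ it remains
preferable when $x$ is close enough to $1$.

We have not determined $F_k$ exactly, nor $\alpha_k$ for $k\ge3$, and we have
not optimized the constant $6$. We also do not know whether
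$F_2(x)\le(2/\sqrt e)^x(1-x)^{-1/2}$. This would imply both of our closed-form
bounds on $F_2$.

\subsection{Moment bounds}

Letting $x\to0$ in Theorem~\ref{thm:gamma} gives
$\E[nV_{n,k,P}]\le\min\{\kappa k,(k-1)\log2\}$, to be compared with the bound
$n\log(1+(k-1)/n)\le k-1$ of Paninski \cite{Paninski}. Central moments and
concentration around the mean were treated by Mardia et al.\ \cite{Mardia},
Bhatt and Pensia \cite{BP} and Agrawal \cite{Agrawal22}. The last of these
bounds the centered moment generating function, for $x<\frac12$, by that of a
gamma distribution of shape $2k$. Our results do not settle the conjecture
recorded there that shape $k-1$ suffices for all $0\le x<1$.

\subsection{Tail bound}

We have not made the constant in Theorem~\ref{thm:tail} explicit. Explicit
bounds follow by Chernoff's method from Theorems~\ref{thm:gamma}
and~\ref{thm:conj}. With $\alpha=\min\{\kappa k,(k-1)\log2\}$, for all $k\ge2$
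and $n\eps>\alpha$,
\[
  \Pr[V_{n,k,P}\ge\eps]\le e^{-n\eps}\min\Bigl\{
  \Bigl(\frac{en\eps}\alpha\Bigr)^{\alpha},\
  \Bigl(\frac{8en\eps}{k-1}\Bigr)^{(k-1)/2}\Bigr\}.
\]
The tail bound of \cite{Agrawal} is the first of these with $k-1$ in place of
$\alpha$, and is larger throughout its range $n\eps>k-1$. The threshold
$\kappa k/n$ is asymptotically optimal. Indeed, for $\tau<\kappa$,
identity \eqref{eq:poissonize}, the bound
$\E[\phi_{k\lambda}(N_{k\lambda})]\le\kappa$ and the law of large numbers show
that $\sup_{n,P}\Pr[nV_{n,k,P}\ge\tau k]\to1$ as $k\to\infty$.

Quantitative forms of Wilks' theorem such as \cite{AR,MBS} bound an additive
error, whereas Theorem~\ref{thm:tail} is multiplicative and so remains
informative arbitrarily far into the tail. Guo and Richardson \cite{GR} asked
for bounds of the form $C(k,n)e^{-n\eps}$ with $C(k,n)$ bounded in $n$. Such a
bound holds for $k=2$, and Wilks' theorem excludes it for $k\ge4$. Our example
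excludes it in the remaining case $k=3$. We leave open whether
$\sqrt{\log t}\;e^{-t}$ is the true order of
$\sup_{n,P}\Pr[nV_{n,3,P}\ge t]$.

\end{document}
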